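\documentclass[12pt]{iopart}
\usepackage{iopams}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\def\tr{\mathop{\rm Tr}\nolimits}
\def\im{\mathop{\rm Im}\nolimits}
\def\ci{{\rm i}}
\def\dif{{\rm d}}
\def\cl#1{\langle #1\rangle}

\begin{document}

\title[Rigidity of homothetic Weyl fields]
{Rigidity of homothetic electric and magnetic Weyl fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the spacetimes with vanishing Cotton tensor in which the electric and
magnetic Weyl fields of an observer have a constant ratio. They are conjectured
to be purely electric, and this is known under several restrictions on the
motion of the observer. We prove it, with no kinematic restriction, for every
non-Einstein metric, for every metric with a Killing field that vanishes
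somewhere, and for every metric that is algebraically special on a piece of
hypersurface. In particular, a purely magnetic vacuum solution can contain
neither a symmetry axis nor a non-expanding horizon. It also suffices that the
ratios of the Weyl eigenvalues be stationary at a single point of type I.
Finally, kinematic restrictions known in the purely magnetic case are extended
to an arbitrary constant ratio. The general conjecture remains open.
\end{abstract}

\section{Introduction}

An observer splits the Weyl tensor into an electric part $E$ and a magnetic
part $B$ \cite{matte}. Although the two fields enter the Bianchi identities in
a symmetric way, the known vacuum solutions show no such symmetry. Purely
electric solutions ($B=0$) are abundant, whereas no purely magnetic one ($E=0$,
$B\neq0$) has been found. McIntosh {\it et al.} \cite{mcar} conjectured that
none exists.

The conjecture holds in Petrov type D \cite{hall}. In type I it has been proved
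for a shear-free observer \cite{barnes84,haddow}, for an irrotational or a
geodesic one \cite{vdb1,vdb2}, and under first-order differential conditions on
the shear and the vorticity \cite{fsM}. The most general results that we know
are due to Zakhary and Carminati \cite{zc}. They exclude a purely magnetic
vacuum in four cases: the ratio of two Weyl eigenvalues is constant; both null
directions of a timelike principal 2--plane are non-rotating; a spacelike
principal direction is an eigenvector of the shear; or such a direction is
parallel to the vorticity.

Ferrando and S\'aez \cite{fsD,fsA} widened the problem to {\it homothetic}
fields, that is, to $E$ and $B$ proportional with a constant factor, and they
replaced the vacuum equations by the vanishing of the Cotton tensor. They showed
that such a spacetime is purely electric if it is of type D, or if the observer
satisfies the conditions of \cite{fsM}, which include the shear-free and the
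irrotational cases. Barnes \cite{barnes04} treated the shear-free case and
type II, and conjectured that all the homothetic vacuum solutions are purely
electric.

Each of these theorems adds an equation, usually a kinematic one, which is
imposed throughout an open set. What can be proved when the motion of the
observer is left free? Here we show that the non-vacuum part of the problem can
be solved completely: a homothetic metric with vanishing Cotton tensor is either
purely electric or an Einstein metric. We then prove the conjecture, for any
cosmological constant, whenever a Killing field has a zero. This covers every
axisymmetric spacetime that contains a piece of its axis, with no stationarity,
reflection symmetry or asymptotic condition. The closest earlier result that we
know concerns the axially and reflection symmetric Bondi metric, for a
particular observer \cite{hsc}.

We also show that two known obstructions act on much smaller sets than was
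assumed. The type D theorem \cite{hall,fsD} needs only a hypersurface instead of
an open set, and so it rules out horizons. The constant ratio theorem \cite{zc}
needs only one point at which the ratio is stationary. To our knowledge these
results are new even for purely magnetic fields. We do not prove the conjecture
for an arbitrary vacuum metric.

The paper has the following plan. In section 2 we fix the notation, state the
main theorem and obtain a unique continuation property. Section 3 describes the
algebraically special points, and section 4 deals with the zeros of Killing
fields. In section 5 we obtain a transport law for the Weyl eigenvalues in
type I and deduce the Einstein equations. Section 6 contains the kinematic
restrictions.

\section{Homothetic Weyl fields}

Let $(V_4,g)$ be a smooth, connected and oriented spacetime of signature
$\{-,+,+,+\}$, with Weyl tensor $W$. We assume throughout that its Cotton tensor
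vanishes, that is, $\nabla\cdot W=0$. This is so for the vacuum, or Einstein,
metrics, $Ric=\Lambda g$. An {\it observer} is a smooth unit timelike vector
field $u$. Its electric and magnetic Weyl fields are $E=W(u;u)$ and
$B=*W(u;u)$, where
$W(u;u)_{\alpha\gamma}=W_{\alpha\beta\gamma\delta}u^\beta u^\delta$. We write
$\dot u$, $\Sigma$ and $\omega$ for its acceleration, shear and vorticity, and
$D$ for the spatial covariant derivative. The self-dual Weyl tensor
${\cal W}=\frac12(W-\ci *W)$ has the invariants $a=\tr{\cal W}^2$,
$b=\tr{\cal W}^3$ and $M=a^3/b^2-6$. Open sets and submanifolds are understood
to be non-empty. The first definition below is taken from \cite{fsA}.

\begin{definition}
The fields $E$ and $B$ are homothetic if $\cos\chi\,B+\sin\chi\,E=0$ for a
constant $\chi\in[0,\pi[$, which is called the rotation index.
\end{definition}

\begin{definition}
We call $(g,u)$ a non-electric pair if the Cotton tensor vanishes, $E$ and $B$
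are homothetic with $\chi\neq0$, and $W$ is not identically zero.
\end{definition}

The purely magnetic case is $\chi=\pi/2$. Homothetic fields for which $B$ is not
identically zero define a non-electric pair. The study of these pairs will lead
us to the following result.

\begin{theorem}\label{main}
Let the electric and magnetic Weyl fields of an observer $u$ be homothetic in a
connected spacetime with vanishing Cotton tensor. Then $B=0$ everywhere if any
one of the following conditions holds:
\begin{description}
\item[(a)] The metric is not an Einstein metric.
\item[(b)] A non-trivial local Killing field vanishes at some point.
\item[(c)] The Weyl tensor is algebraically special, or zero, on a piece of
hypersurface.
\item[(d)] The ratios of the Weyl eigenvalues are stationary at some point of
type I.
\item[(e)] A Weyl principal 2--plane is integrable on some open set of type I.
\item[(f)] The tensor $D\dot u+\dot u\otimes\dot u$ commutes with $B$ on some
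open set.
\end{description}
\end{theorem}

As in \cite{fsA}, we undo the duality rotation:
\begin{equation}\label{w0}
W_0=\cos\chi\,W-\sin\chi *W,\qquad W=\cos\chi\,W_0+\sin\chi *W_0 .
\end{equation}
The tensor $W_0$ has the symmetries of a Weyl tensor and is purely electric for
$u$. It is divergence-free, because $\chi$ is constant and the left and right
duals of $W$ coincide. Since the invariants of a purely electric tensor are
real,
\begin{equation}\label{real}
e^{-2\ci\chi}a\in\mathbb{R},\qquad e^{-3\ci\chi}b\in\mathbb{R}.
\end{equation}
We recall that a non-zero purely electric tensor is of type I or D. In type I
the observer for which it is purely electric is unique up to sign, and in type D
these observers are the ones lying in the timelike principal 2--plane
\cite{fsA}.

For spinors and null tetrads we follow the conventions of \cite{pr}; their
opposite signature affects none of our conclusions. The Weyl spinor is
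$\Psi=e^{\pm\ci\chi}\psi$, where $\psi$ is the spinor of $W_0$ and the sign
depends on the orientation. The equation $\nabla^{AA'}\Psi_{ABCD}=0$ implies, by
itself, the Penrose wave equation \cite{pr}
\begin{equation}\label{wave}
\square\Psi_{ABCD}=6\,\Psi_{(AB}{}^{EF}\Psi_{CD)EF}
-{\textstyle\frac12}R\,\Psi_{ABCD}.
\end{equation}

Although (\ref{wave}) is hyperbolic, homothetic fields also satisfy an elliptic
equation. By (\ref{w0}), we can read (\ref{wave}) as $\square W_0=L_1(W_0)$,
where $L_1$ is a smooth field of linear maps. On the other hand, the evolution
part of $\nabla\cdot W_0=0$ gives the derivative along $u$ of $E_0=W_0(u;u)$ as
the curl of the magnetic part of $W_0$, which is zero, plus terms linear in
$E_0$ (see \cite[section 5]{fsA}). As $W_0$ is built algebraically from $E_0$
and $u$, this means that $\nabla_uW_0=L_2(W_0)$, with $L_2$ linear and smooth.
Differentiating along $u$ once more, we find that on every compact subset of a
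chart
\begin{equation}\label{ellip}
\left|(g^{\alpha\beta}+2u^\alpha u^\beta)\,\partial_\alpha\partial_\beta
W_0\right|\leq K\left(|W_0|+|\partial W_0|\right)
\end{equation}
for some constant $K$. The matrix $g^{\alpha\beta}+2u^\alpha u^\beta$ is
positive definite. Aronszajn's theorem \cite{aron,kazdan} states that a smooth
vector-valued function which satisfies such an inequality on a connected domain,
and has a zero of infinite order, is identically zero. Thus we have:

\begin{lemma}\label{uc}
The Weyl tensor of a non-electric pair has no zero of infinite order.
\end{lemma}

\section{Algebraically special points}

Let $\{o,\iota\}$ be a normalized dyad with null tetrad $\{l,n,m,\bar m\}$, and
put $\nabla o={\sf C}\,o-{\sf A}\,\iota$ and
$\nabla\iota={\sf B}\,o-{\sf C}\,\iota$. On the tetrad vectors, the 1--form
${\sf A}$ takes the values $\kappa,\tau,\sigma,\rho$, and ${\sf B}$ takes the
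values $\pi,\nu,\mu,\lambda$. The dyad components of $\nabla\psi$ are the
1--forms
\begin{equation}\label{dpsi}
(\nabla\psi)_s=\dif\psi_s-(4-2s)\psi_s\,{\sf C}+(4-s)\psi_{s+1}{\sf A}
-s\,\psi_{s-1}{\sf B},
\end{equation}
and the Bianchi identities read
\begin{equation}\label{bnp}
\fl (\nabla_l\psi)_{s+1}=(\nabla_{\bar m}\psi)_s,\qquad
(\nabla_m\psi)_{s+1}=(\nabla_n\psi)_s,\qquad s=0,1,2,3.
\end{equation}

For the moment we assume only (\ref{real}). Let $p$ be a point of type D; the
type at the neighbouring points is not restricted. Near $p$ the simple
eigenvalue and its eigenbivector are smooth. We take $l$ and $n$ along the
principal directions of this bivector, so that $\psi_1=\psi_3=0$ near $p$, and
$\psi_0=\psi_4=0$ at $p$. Up to a real numerical factor, $\psi_2$ is a simple
root of a cubic which has real coefficients by (\ref{real}). This root is real
at $p$, where the other two coincide, and so it is real near $p$.

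At $p$ we have $(\nabla\psi)_1=3\psi_2{\sf A}$ and
$(\nabla\psi)_3=-3\psi_2{\sf B}$, and (\ref{bnp}) becomes
\begin{eqnarray}
\fl l(\psi_2)=3\rho\psi_2,\quad n(\psi_2)=-3\mu\psi_2,\quad
m(\psi_2)=3\tau\psi_2,\quad \bar m(\psi_2)=-3\pi\psi_2,\label{b2}\\
\fl \bar m(\psi_0)=3\kappa\psi_2,\quad n(\psi_0)=3\sigma\psi_2,\quad
l(\psi_4)=-3\lambda\psi_2,\quad m(\psi_4)=-3\nu\psi_2.\label{b04}
\end{eqnarray}
By (\ref{b2}), $\rho$ and $\mu$ are real and $\pi=-\bar\tau$. Hence
$\tau\pi-\rho\mu$ is real at $p$.

Since $(\nabla\psi)_2=\dif\psi_2$ near $p$, a second use of the rule
(\ref{dpsi}) gives
\[
(\square\psi)_2=\square\psi_2+2{\sf A}\cdot(\nabla\psi)_3
-2{\sf B}\cdot(\nabla\psi)_1 .
\]
The corresponding component of (\ref{wave}) at $p$ is therefore
\[
\square\psi_2-12(\kappa\nu-\sigma\lambda+\tau\pi-\rho\mu)\psi_2
=-6\Psi_2\psi_2-{\textstyle\frac12}R\,\psi_2 .
\]
Taking the imaginary part, we obtain:

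\begin{lemma}\label{point}
If the Cotton tensor vanishes and (\ref{real}) holds with $\chi\neq0$, then at
every point of type D
\begin{equation}\label{kn}
2\im(\kappa\nu-\sigma\lambda)=\im\Psi_2\neq0 .
\end{equation}
In particular, the components $(\nabla_l\psi)_1=3\kappa\psi_2$ and
$(\nabla_m\psi)_1=3\sigma\psi_2$ cannot both vanish there.
\end{lemma}

The combination $\kappa\nu-\sigma\lambda$ also appears in the relations that
Barnes \cite{barnes14} found for type I vacuum metrics with constant eigenvalues
or constant eigenvalue ratios.

Let now $(g,u)$ be a non-electric pair. We can take $l,n=(u\pm e)/\sqrt2$, where
$e$ is the unit eigenvector of $E_0$ that belongs to the simple eigenvalue. Then
$\psi_4=\bar\psi_0$, because $W_0$ is purely electric. The eigenvalues of $E_0$
are proportional to $-2\psi_2$ and $\psi_2\pm|\psi_0|$, so the type D points
near $p$ are the zeros of $\psi_0$. From (\ref{b04}) we get
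\[
9\psi_2^2(\kappa\nu-\sigma\lambda)=-|\bar m(\psi_0)|^2
+n(\psi_0)\,\overline{l(\psi_0)} .
\]
By (\ref{kn}), the complex numbers $l(\psi_0)$ and $n(\psi_0)$ are linearly
independent over the reals. Thus $\dif\psi_0$ maps the plane $l\wedge n$
isomorphically onto $\mathbb{C}$, and the implicit function theorem gives:

\begin{proposition}\label{surface}
The type D points of a non-electric pair, if there are any, form a smooth
2--dimensional submanifold transverse to the timelike principal 2--plane.
\end{proposition}

Suppose next that no point of a hypersurface $N$ is of type I. Its type D points
form an open subset of $N$, which is empty by proposition \ref{surface}. Hence
$W_0=0$ on $N$. By lemma \ref{uc} there is a least $k\geq1$ such that
$\nabla^kW_0$ does not vanish identically on $N$.

On $N$ this tensor is symmetric in the $k$ derivative indices, because their
commutators involve only lower derivatives. It also vanishes when one of these
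indices is contracted with a vector tangent to $N$. So, at some point,
$\nabla^kW_0=z\otimes\cdots\otimes z\otimes C$, where $z$ is a conormal of $N$
and $C\neq0$ has the symmetries of a Weyl tensor.

Differentiating $*W_0(u;u)=0$ and $\nabla\cdot W_0=0$, we see that $C$ is purely
electric for $u$ and that $z^\alpha C_{\alpha\beta\gamma\delta}=0$. By the first
property, the image of $C$ contains a non-null self-dual bivector, namely a
principal bivector with non-zero eigenvalue. By the second one, $z$ lies in the
kernel of this bivector. But a non-null self-dual bivector is a non-degenerate
2--form. This contradiction proves case (c) of theorem \ref{main}:

\begin{theorem}\label{hyper}
For a non-electric pair, every piece of hypersurface, of any causal character,
contains points of type I. In particular, the type I points form a dense open
set.
\end{theorem}

\section{Killing fields with a zero}

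Let us again assume only (\ref{real}), with $\chi\neq0$. Suppose that a
non-trivial Killing field $\xi$ vanishes on a non-null 2--surface ${\cal A}$. At
each point of ${\cal A}$ the flow of $\xi$ acts on the normal plane, by
rotations if ${\cal A}$ is timelike (an axis) and by boosts if it is spacelike
(a bifurcation surface). It leaves every $\nabla^k\psi$ invariant.

We take a null tetrad with $l,n$ tangent to ${\cal A}$ in the first case, and
with $m,\bar m$ tangent to it in the second one. Then all the components with
non-zero spin weight, or with non-zero boost weight respectively, must vanish.
Both weights of $\psi_s$ equal $2-s$, so only $\psi_2$ can be different from
zero. The components $(\nabla_l\psi)_1$ and $(\nabla_m\psi)_1$ have boost
weights $2,1$ and spin weights $1,2$, and so they vanish. By lemma \ref{point}
the point is not of type D. Hence $\psi=0$ on ${\cal A}$.

Suppose that there is a least $k\geq1$ such that $\nabla^k\psi$ does not vanish
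identically on ${\cal A}$. As before, on ${\cal A}$ it is symmetric in the
derivative indices, and it vanishes when one of them is tangent. Moreover, it
satisfies (\ref{bnp}) in each derivative index.

On an axis the $l$ and $n$ derivatives vanish. By (\ref{bnp}), so do the
components with an $\bar m$ derivative and $s\leq3$, and those with an $m$
derivative and $s\geq1$. Only $(\nabla_m^k\psi)_0$ and
$(\nabla_{\bar m}^k\psi)_4$ remain, and they have spin weights $\pm(k+2)$. On a
bifurcation surface the same argument leaves only $(\nabla_l^k\psi)_0$ and
$(\nabla_n^k\psi)_4$, which have boost weights $\pm(k+2)$. In both cases
$\nabla^k\psi=0$ on ${\cal A}$, against the choice of $k$. So we have:

\begin{proposition}\label{axis}
If the Cotton tensor vanishes and (\ref{real}) holds with $\chi\neq0$, the Weyl
tensor vanishes to infinite order on every symmetry axis and on every
bifurcation surface.
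\end{proposition}

Consider now a non-electric pair and a non-trivial Killing field with an
arbitrary zero $p$. In normal coordinates its flow is a non-trivial group
$e^{tF}$ of Lorentz transformations. If $Fu=0$ at $p$, this is a group of
rotations and $p$ lies on an axis. Then proposition \ref{axis} contradicts lemma
\ref{uc}.

Suppose that $Fu\neq0$ at $p$. Let $T=\nabla^kW_0$, $k\geq0$, be the first
derivative that does not vanish at $p$; it exists by lemma \ref{uc}. Each
Weyl-like tensor $T(X_1,\ldots,X_k)$ is purely electric for $u$. As $T$ is
invariant, each of them is also purely electric for all the observers $e^{tF}u$.
Those which are not zero are therefore of type D, and they have a common
timelike principal 2--plane $\Pi$, spanned by these observers. In a tetrad with
$l$ and $n$ in $\Pi$, only the components of $\nabla^k\psi$ with $s=2$ can be
different from zero.

If $k\geq1$, the identities (\ref{bnp}) equate each of these components to one
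with $s=1$ or $s=3$. Thus $T=0$, which is false. If $k=0$, the point $p$ is of
type D and $e^{tF}$ acts on $\Pi$ by non-trivial boosts. Then the components
$(\nabla_l\psi)_1$ and $(\nabla_m\psi)_1$ vanish, against lemma \ref{point}. We
have proved case (b) of theorem \ref{main}:

\begin{theorem}\label{killing}
A non-trivial local Killing field of a non-electric pair has no zeros. In
particular, there is no axisymmetric purely magnetic vacuum solution containing
a point of its axis, for any value of the cosmological constant.
\end{theorem}

This theorem supposes that the observer is smooth at the zero. For analytic
metrics the observer need not even be defined near the axis. Indeed,
(\ref{real}) follows from the homothetic condition relative to any non-null
direction \cite{fsA}, and it extends by analyticity from an open set to the
whole spacetime. Then proposition \ref{axis} gives:

\begin{corollary}
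Let a connected analytic spacetime with vanishing Cotton tensor contain a
symmetry axis or a bifurcation surface. Suppose that, on some open set, the
electric and magnetic Weyl fields relative to a timelike or spacelike direction
are homothetic with $\chi\neq0$. Then the spacetime is conformally flat.
\end{corollary}

\section{The type I region}

\subsection{Equations in the principal frame}

Let us consider a non-electric pair near a point of type I, and let $e_i$ be the
unit eigenvectors of $E_0$. The complex frame $f_0=\ci u$, $f_i=e_i$ satisfies
$g(f_\alpha,f_\beta)=\delta_{\alpha\beta}$, and it lets us treat the four
principal directions alike. From now on Greek letters are indices, $(i,j,k)$ is
a cyclic permutation of $(1,2,3)$, and sums over frame indices are written
explicitly. For $\alpha\neq\beta$ we put $\cl{\alpha\beta}=i$ when
$\{\alpha,\beta\}$ is $\{0,i\}$ or $\{j,k\}$. Then
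\begin{equation}\label{can}
\fl (W_0)_{\alpha\beta\gamma\delta}=h_{\cl{\alpha\beta}}
(\delta_{\alpha\gamma}\delta_{\beta\delta}
-\delta_{\alpha\delta}\delta_{\beta\gamma}),\qquad
(*W_0)_{\alpha\beta\gamma\delta}=\pm\ci\,h_{\cl{\alpha\beta}}\,
\epsilon_{\alpha\beta\gamma\delta},
\end{equation}
where $\epsilon_{0123}=1$. The $h_i$ are real and distinct, their sum is zero,
and the Weyl eigenvalues are $e^{\ci\chi}h_i$. We put $x_i=h_j-h_k$,
$\Delta=x_1x_2x_3\neq0$ and $a_0=\sum h_i^2$. We have
$\sum x_i=\sum x_ih_i=0$ and, since $x_i^2=h_i^2-4h_jh_k$,
\begin{equation}\label{alg}
\sum_i x_i^2h_i=-9h_1h_2h_3,\qquad \sum_i x_i^2h_i^2={\textstyle\frac12}a_0^2 .
\end{equation}

We arrange the 24 coefficients
$\Gamma_{\gamma\alpha\beta}=g(\nabla_{f_\gamma}f_\alpha,f_\beta)$ into six
1--forms $P^i$ and $Q^i$. For distinct $\alpha,\beta,\gamma,\delta$ and
$i=\cl{\alpha\beta}$, they are defined by
\begin{equation}\label{pq}
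\Gamma_{\alpha\alpha\beta}=P^i_\beta,\qquad
\Gamma_{\delta\alpha\beta}=\epsilon_{\alpha\beta\gamma\delta}\,Q^i_\gamma .
\end{equation}
This is a variant of the description by three complex 1--forms used in
\cite{fsP}.

Up to symmetries, the only non-zero components of $\nabla W_0$ are
\[
\fl (\nabla_\mu W_0)_{\alpha\beta\alpha\beta}=f_\mu(h_{\cl{\alpha\beta}}),\qquad
(\nabla_\mu W_0)_{\alpha\beta\alpha\gamma}
=(h_{\cl{\alpha\beta}}-h_{\cl{\alpha\gamma}})\Gamma_{\mu\beta\gamma}
\quad(\beta\neq\gamma).
\]
The components of $\nabla\cdot W_0=0$ with three distinct indices, and those
with a repeated index, give respectively
\begin{equation}\label{bianchi}
x_1Q^1=x_2Q^2=x_3Q^3\equiv w,\qquad \dif h_i=x_kP^k-x_jP^j .
\end{equation}
It follows that
\begin{equation}\label{dx}
\dif x_i=3x_iP^i-S,\qquad S\equiv x_1P^1+x_2P^2+x_3P^3 .
\end{equation}

The curvature components are
\begin{eqnarray}
\fl g(R(f_\gamma,f_\delta)f_\alpha,f_\beta)
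=f_\gamma(\Gamma_{\delta\alpha\beta})-f_\delta(\Gamma_{\gamma\alpha\beta})
\nonumber\\
+\sum_\mu\left[\Gamma_{\delta\alpha\mu}\Gamma_{\gamma\mu\beta}
-\Gamma_{\gamma\alpha\mu}\Gamma_{\delta\mu\beta}
-(\Gamma_{\gamma\delta\mu}-\Gamma_{\delta\gamma\mu})\Gamma_{\mu\alpha\beta}
\right].\label{curv}
\end{eqnarray}
When the four indices are distinct the Ricci tensor does not contribute. By
(\ref{w0}) and (\ref{can}), the left-hand side is then
$c\,h_i\,\epsilon_{\alpha\beta\gamma\delta}$, where $i=\cl{\alpha\beta}$ and
$c=\pm\ci\sin\chi$ is a non-zero constant. Substituting (\ref{pq}) we get six
equations, one for each pair $\{\alpha,\beta\}$:
\[
\fl \sum_{\mu=\gamma,\delta}\left[f_\mu(Q^i_\mu)-P^i_\mu Q^i_\mu\right]
+\sum_{\mu=\alpha,\beta}\left[Q^j_\mu(P^i_\mu-P^k_\mu)
+Q^k_\mu(P^i_\mu-P^j_\mu)\right]=c\,h_i .
\]
By (\ref{bianchi}), the second bracket equals $-w_\mu S_\mu/(x_jx_k)$. If we
multiply by $x_i$ and use (\ref{dx}), these equations become
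\begin{equation}\label{six}
\fl \sum_{\mu=\gamma,\delta}\left[f_\mu(w_\mu)-4w_\mu P^i_\mu
+\frac{w_\mu S_\mu}{x_i}\right]
-\frac{x_i^2}{\Delta}\sum_{\mu=\alpha,\beta}w_\mu S_\mu=c\,x_ih_i .
\end{equation}

\subsection{A transport law for the eigenvalues}

Let us add the two equations (\ref{six}) that have the same $i$. Writing
$(\ ,\ )$ for the scalar product, we obtain
\[
\sum_{\mu=0}^3f_\mu(w_\mu)+\frac{x_jx_k-x_i^2}{\Delta}\,(w,S)-4(w,P^i)
=2c\,x_ih_i .
\]
The first two terms do not depend on $i$, because
$x_jx_k-x_i^2=x_1x_2+x_2x_3+x_3x_1$. So there is a function $y$ such that
\begin{equation}\label{wp}
(w,P^i)=y-{\textstyle\frac12}c\,x_ih_i,\qquad i=1,2,3 .
\end{equation}
These amount to two algebraic conditions, quadratic in the connection. The
existence of conditions of this kind was pointed out by Barnes \cite{barnes04}.

Consider the 1--form $\Theta=h_1\dif h_2-h_2\dif h_1$. It vanishes exactly where
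the ratios of the eigenvalues are stationary, and where $b\neq0$ we have
$\dif M=-\frac29a_0^2\Delta(h_1h_2h_3)^{-3}\,\Theta$. From (\ref{bianchi}) it
follows that $\Theta=\sum x_ih_iP^i$. Then (\ref{wp}) and (\ref{alg}) give
\begin{equation}\label{transport}
(w,\Theta)=-{\textstyle\frac14}c\,a_0^2,\qquad
(w,S)={\textstyle\frac92}c\,h_1h_2h_3 .
\end{equation}
The first equation fixes the rate of change of the eigenvalue ratios along $w$.
Its right-hand side never vanishes, and this proves case (d) of theorem
\ref{main}:

\begin{theorem}\label{ratio}
At every type I point of a non-electric pair, $w\neq0$ and $\Theta\neq0$. In
particular, $\dif M\neq0$ at every type I point where $M$ is finite.
\end{theorem}

If a non-zero homogeneous polynomial in $h_1,h_2$ vanished on an open set of
type I, the ratio $h_1:h_2$ would take finitely many values there, and it would
be locally constant. Thus:

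\begin{corollary}\label{poly}
For a non-electric pair, no non-zero homogeneous polynomial in $h_1,h_2$
vanishes on an open set of type I. In particular, $b\neq0$ on a dense open set.
\end{corollary}

For purely magnetic vacuum metrics this corollary is the constant ratio theorem
of \cite{zc}. That $b$ cannot vanish identically in a type I vacuum metric goes
back to Szekeres and Brans \cite{szekeres,brans}.

\subsection{The Einstein equations}

The vanishing of the Cotton tensor says that the Schouten tensor $L$ is a
Codazzi tensor, and this imposes a well-known algebraic condition on the
curvature \cite{bourg,ds,mm}. In abstract indices,
$\nabla_{[\alpha}\nabla_\beta L_{\gamma]\delta}=0$ gives
$R_{[\alpha\beta|\delta|}{}^\mu L_{\gamma]\mu}=0$. Only the Weyl part of the
Riemann tensor contributes, and taking the dual we get
$*W_{\alpha\mu\beta\nu}R^{\mu\nu}=0$.

Now $*W=\cos\chi*W_0-\sin\chi\,W_0$. By (\ref{can}), the diagonal and the
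off-diagonal components of this condition are
\begin{eqnarray}
\fl \sin\chi\sum_{\mu\neq\alpha}h_{\cl{\alpha\mu}}R_{\mu\mu}=0,\label{ric1}\\
\fl h_i\sin\chi\,R_{0i}=\pm\ci x_i\cos\chi\,R_{jk},\qquad
h_i\sin\chi\,R_{jk}=\pm\ci x_i\cos\chi\,R_{0i},\label{ric2}
\end{eqnarray}
with the same sign in both equations (\ref{ric2}). The $4\times4$ matrix with
entries $h_{\cl{\alpha\mu}}$ and zero diagonal annihilates $(1,1,1,1)$, and its
other eigenvalues are $2h_1$, $2h_2$ and $2h_3$. The system (\ref{ric2}) has
determinant $h_i^2\sin^2\chi+x_i^2\cos^2\chi$.

Hence the Ricci tensor is proportional to $g$ at the type I points where
$b\neq0$. These points are dense, by theorem \ref{hyper} and corollary
\ref{poly}. Continuity and the contracted Bianchi identity now give case (a) of
theorem \ref{main}:

\begin{theorem}\label{einstein}
The metric of a non-electric pair satisfies $Ric=\Lambda g$, with $\Lambda$
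constant.
\end{theorem}

In an Einstein spacetime, a null hypersurface with vanishing expansion is
shear-free, and its generator satisfies $\Psi_0=\Psi_1=0$ \cite{afk}. None of
its points is then of type I, and theorems \ref{hyper} and \ref{einstein} imply:

\begin{corollary}
The spacetime of a non-electric pair contains no non-expanding null
hypersurface. In particular, it contains no isolated horizon and no Killing
horizon, whether degenerate or not.
\end{corollary}

\subsection{Spacelike directions}

Following \cite{fsA}, one can also impose the homothetic condition relative to a
unit spacelike field $v$. In type I we then take $f_0=v$, and for $f_i$ the unit
eigenvectors of $W_0(v;v)$. These vectors and the $h_i$ may be complex, but
(\ref{can}) remains valid, and so do the equations (\ref{alg})--(\ref{ric2}).
Where $a\neq0$, equation (\ref{transport}) again gives $\Theta\neq0$. The
determinants that arise from (\ref{ric1}) and (\ref{ric2}) are non-zero
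homogeneous polynomials in $h_1,h_2$, so they are different from zero on a dense
subset. Thus we have:

\begin{proposition}
In a type I spacetime with vanishing Cotton tensor and $a\neq0$, let the Weyl
fields relative to a spacelike direction be homothetic with $\chi\neq0$. Then
the metric is an Einstein metric, and the ratios of its Weyl eigenvalues are
nowhere stationary.
\end{proposition}

The condition $a\neq0$ cannot be removed from the last assertion. The
eigenvalues of the homogeneous Petrov vacuum solution are a real constant times
the cube roots of $-1$ \cite{fsP}. By \cite[proposition 5]{fsA}, it has
homothetic fields with $\chi=\pi/3$ relative to a spacelike direction.

\section{Kinematic restrictions}

We return to a non-electric pair. For distinct indices and
$i=\cl{\alpha\beta}$, equations (\ref{pq}) and (\ref{bianchi}) give
\[
g([f_\alpha,f_\beta],f_\delta)
=\epsilon_{\alpha\beta\gamma\delta}(Q^j_\gamma+Q^k_\gamma)
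=-\epsilon_{\alpha\beta\gamma\delta}\,\frac{x_i^2}{\Delta}\,w_\gamma .
\]
So the principal 2--plane $f_\alpha\wedge f_\beta$ is integrable if, and only
if, $w_\gamma=w_\delta=0$. If this happens on an open set, (\ref{six}) reduces
to $(w,S)=-c\,h_ix_jx_k$. Comparing with (\ref{transport}), we find
\[
0=h_i(9h_jh_k+2x_jx_k)=h_i(7h_jh_k-4h_i^2),
\]
which contradicts corollary \ref{poly}. This proves case (e) of theorem
\ref{main}:

\begin{proposition}\label{planes}
For a non-electric pair, none of the six principal 2--planes is integrable on an
open set of type I. On a dense open set, at most one of the four components of
$w$ vanishes at each point.
\end{proposition}

These components are related to the kinematics of the observer by
\begin{equation}\label{kin}
g(\nabla_{e_i}u,e_j)=-\ci\,\frac{w_k}{x_j},\qquad
g(\nabla_{e_j}u,e_i)=\ci\,\frac{w_k}{x_i}.
\end{equation}
Thus $w_1,w_2,w_3$ are purely imaginary. Moreover, $x_i+x_j=-x_k$ and
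$x_i-x_j=-3h_k$. Where $b\neq0$, the conditions $w_k=0$, $\omega_k=0$ and
$\Sigma_{ij}=0$ are therefore equivalent.

Let us finally consider the acceleration. We put
$T_{ij}=g(\nabla_{e_i}\dot u,e_j)+\dot u_i\dot u_j$ and $H_i=P^i_0$. By theorem
\ref{einstein} and (\ref{can}), the components $g(R(f_0,f_j)f_0,f_i)$ and
$g(R(f_0,f_i)f_0,f_j)$ vanish. Written out with (\ref{curv}), these two
conditions are
\begin{eqnarray*}
\fl f_0(Q^i_k)=T_{ji}+(H_i+H_j)Q^i_k+(H_i-H_j)Q^k_k
+Q^i_iQ^i_j+Q^k_i(Q^i_j-Q^j_j),\\
\fl -f_0(Q^j_k)=T_{ij}-(H_i+H_j)Q^j_k+(H_i-H_j)Q^k_k
+Q^j_jQ^j_i+Q^k_j(Q^j_i-Q^i_i).
\end{eqnarray*}
We multiply the first one by $x_i$ and the second one by $x_j$, and add them.
The derivative of $w_k$ cancels, and with (\ref{dx}) we obtain
\[
\fl x_iT_{ji}+x_jT_{ij}=\frac{2}{\Delta}(x_i^2+x_j^2)\,w_iw_j-(Y_i-Y_j)\,w_k,
\qquad Y_i\equiv2H_i-\frac{S_0}{x_i}.
\]
If we multiply by $w_iw_j$ and sum over the three cyclic permutations, the terms
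in $Y_i$ cancel too:
\begin{equation}\label{acc}
\sum_{\rm cyclic}w_iw_j\,(x_iT_{ji}+x_jT_{ij})
=\frac{2}{\Delta}\sum_{\rm cyclic}(x_i^2+x_j^2)\,(w_iw_j)^2 .
\end{equation}
If $T$ commutes with $B$, it is diagonal in the principal frame and the
left-hand side of (\ref{acc}) is zero. The products $w_iw_j$ are real, so all
three vanish, and at least two of $w_1,w_2,w_3$ are zero. By proposition
\ref{planes} this cannot occur on an open set. We have thus obtained case (f),
which completes the proof of theorem \ref{main}:

\begin{proposition}\label{accel}
For a non-electric pair, $D\dot u+\dot u\otimes\dot u$ does not commute with $B$
on any open set.
\end{proposition}

Proposition \ref{planes} also applies to some symmetries without fixed points. A
Killing field commutes with the principal frame. If it is non-zero and tangent
to a principal 2--plane, this plane is therefore integrable.

Consider next an Abelian, orthogonally transitive group $G_2$ with non-null
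orbits. Reversing the two Killing coordinates about any point is an isometry
that preserves the orientation. Up to a factor, the only self-dual bivector that
it fixes is the one defined by the orbit, which is then an eigenbivector of
${\cal W}$. So the orbits are tangent to a principal 2--plane. Together with
(\ref{kin}) and propositions \ref{planes} and \ref{accel}, these remarks give:

\begin{corollary}\label{last}
Under the hypotheses of theorem \ref{main}, $B=0$ everywhere if one of the
following conditions holds on some open set:
\begin{enumerate}
\item The vorticity is zero or is an eigenvector of $B$.
\item The shear and $B$ have a common spatial eigenvector.
\item The observer is geodesic.
\item The type is I and a non-zero Killing field is tangent to a principal
2--plane.
\item There is an Abelian, orthogonally transitive $G_2$ of isometries with
non-null orbits.
\end{enumerate}
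\end{corollary}

Conditions (i) and (ii) contain the irrotational and shear-free cases of
\cite{fsA}. For purely magnetic vacuum metrics, (i) and (ii) are due to Zakhary
and Carminati \cite{zc}, whose kinematic cases correspond to proposition
\ref{planes}, and (iii) is due to Van den Bergh \cite{vdb2}. Here they hold for
every rotation index.

The case that remains open is that of an Einstein metric which satisfies none of
the conditions (b)--(f) of theorem \ref{main}. Our arguments do not exclude it,
and we have not analyzed the integrability conditions of (\ref{transport}) in
this generality.

\section*{References}
\begin{thebibliography}{99}

\bibitem{matte} Matte A 1953 {\it Canad. J. Math.} {\bf 5} 1

\bibitem{mcar} McIntosh C B G, Arianrhod R, Wade S T and Hoenselaers C 1994
{\it Class. Quantum Grav.} {\bf 11} 1555

\bibitem{hall} Hall G S 1973 {\it J. Phys. A} {\bf 6} 619

\bibitem{barnes84} Barnes A 1984 in {\it Classical General Relativity} ed W B
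Bonnor, J N Islam and M A H MacCallum (Cambridge: Cambridge University Press)

\bibitem{haddow} Haddow B M 1995 {\it J. Math. Phys.} {\bf 36} 5848

\bibitem{vdb1} Van den Bergh N 2003 {\it Class. Quantum Grav.} {\bf 20} L1

\bibitem{vdb2} Van den Bergh N 2003 {\it Class. Quantum Grav.} {\bf 20} L165

\bibitem{fsM} Ferrando J J and S\'aez J A 2003 {\it Class. Quantum Grav.}
{\bf 20} 2835

\bibitem{zc} Zakhary E and Carminati J 2005 {\it Gen. Rel. Grav.} {\bf 37} 605

\bibitem{fsD} Ferrando J J and S\'aez J A 2002 On the classification of type D
spacetimes {\it Preprint} gr-qc/0212086

\bibitem{fsA} Ferrando J J and S\'aez J A 2004 Aligned electric and magnetic
Weyl fields {\it Gen. Rel. Grav.} {\bf 36} 2497 (we follow the numbering of the
2003 preprint gr-qc/0311089)

\bibitem{barnes04} Barnes A 2004 Purely magnetic spacetimes {\it Preprint}
gr-qc/0401068

\bibitem{hsc} Herrera L, Santos N O and Carot J 2005 Gravitational radiation,
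vorticity and the electric and magnetic part of Weyl tensor {\it Preprint}
gr-qc/0511112

\bibitem{pr} Penrose R and Rindler W 1984, 1986 {\it Spinors and Space-Time}
vols 1 and 2 (Cambridge: Cambridge University Press)

\bibitem{aron} Aronszajn N 1957 {\it J. Math. Pures Appl.} {\bf 36} 235

\bibitem{kazdan} Kazdan J L 1988 {\it Commun. Pure Appl. Math.} {\bf 41} 667

\bibitem{barnes14} Barnes A 2014 Einstein spacetimes with constant Weyl
eigenvalues {\it Preprint} arXiv:1409.4300

\bibitem{fsP} Ferrando J J and S\'aez J A 2003 Type I vacuum solutions with
aligned Papapetrou fields: an intrinsic characterization {\it Preprint}
gr-qc/0310070

\bibitem{szekeres} Szekeres P 1965 {\it J. Math. Phys.} {\bf 6} 1387

\bibitem{brans} Brans C H 1975 {\it J. Math. Phys.} {\bf 16} 1008

\bibitem{bourg} Bourguignon J-P 1981 {\it Invent. Math.} {\bf 63} 263

\bibitem{ds} Derdzi\'nski A and Shen C-L 1983 {\it Proc. London Math. Soc.}
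{\bf 47} 15

\bibitem{mm} Mantica C A and Molinari L G 2012 Weyl compatible tensors
{\it Preprint} arXiv:1212.1273

\bibitem{afk} Ashtekar A, Fairhurst S and Krishnan B 2000 {\it Phys. Rev. D}
{\bf 62} 104025

\end{thebibliography}

\end{document}
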